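\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\addtocounter{section}{-1}

\begin{document}

\title{Symplectic homotopy $K3$ surfaces with symmetries of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artebani, Sarti and Taki proved that the invariant lattice of a non-symplectic automorphism of prime order $p$ of a $K3$ surface determines its fixed locus. We find the fixed locus of every symplectomorphism of prime order, with hyperbolic invariant lattice, of every symplectic $4$-manifold homeomorphic to a $K3$ surface. Nothing is assumed about the canonical class. For $p\neq3$ the classification remains the same, although the local actions can change. For $p=3$ there are exactly $18$ new cases.
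\end{abstract}

\maketitle

\section{Introduction}

A \emph{homotopy $K3$ surface} is a closed oriented smooth $4$-manifold $X$ with an orientation preserving homeomorphism to a $K3$ surface. Infinitely many of them carry a real symplectic form: examples are Kodaira's elliptic surfaces \cite{Ko} and the non-complex manifolds of Fintushel and Stern \cite{FS2}. We denote by $K$ the canonical class of such a form. It satisfies $K^2=0$, but in general it is not zero.

Let $\sigma$ be a diffeomorphism of $X$ of prime order $p$, with fixed locus $X^\sigma$ and invariant lattice $S=H^2(X,\Z)^\sigma$. A holomorphic automorphism of prime order of a $K3$ surface preserves a K\"ahler form, and it acts non-trivially on the holomorphic $2$-form exactly when $S$ is hyperbolic. Thus the automorphisms usually called non-symplectic are symplectomorphisms with hyperbolic invariant lattice. They were classified by Nikulin \cite{Ni} for $p=2$, in \cite{AS,Tak} for $p=3$, and by Artebani, Sarti and Taki \cite[Theorem 0.1]{AST} for all primes. Brandhorst and Hofmann \cite{BH} have since treated all finite groups of holomorphic automorphisms.

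Less is known outside the holomorphic setting. For the $K3$ manifold itself, Baraglia \cite{Ba} recovers the holomorphic fixed point data when $p$ is odd, $S$ is hyperbolic and $\sigma$ preserves a suitable almost complex structure. For $K\ne0$, Chen and Kwasik \cite{CK1,CK2} study fixed loci by means of an invariant canonical curve, which requires $b^+(X/\sigma)>1$. The same restriction appears in \cite[Theorem 1.10]{Ch}. It excludes precisely the case of hyperbolic $S$, which is the subject of this paper.

For a hyperbolic $p$-elementary lattice $S$ of rank $r$ with $|\det S|=p^a$ we put
\[
m=\frac{22-r}{p-1},\quad g=\frac{m-a}{2},\quad k_0=\nu_p-1-\frac{m+a}2,\quad n_0=24-2\nu_p-(p-2)m,
\]
where
\[
\begin{array}{c|cccccccc}
p&2&3&5&7&11&13&17&19\\ \hline
\nu_p&12&7&4&3&2&2&1&1
\end{array}
\]
We say that $X^\sigma$ has \emph{type $(g,k,n)$} if it is the disjoint union of a surface of genus $g$, of $k$ spheres and of $n$ points. The value $k=-1$ means that there are only points. We write $K\cdot X^\sigma$ for the total degree of $K$ on the fixed surfaces.

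\begin{thm}\label{main}
Let $X$ be a symplectic homotopy $K3$ surface and let $\sigma$ be a symplectomorphism of prime order $p$ whose invariant lattice $S$ is hyperbolic.
\begin{enumerate}[a)]
\item We have $p\le19$, the lattice $S$ is $p$-elementary and $g\in\Z_{\ge0}$. Hence the lattices which occur are exactly those of \cite[Theorem 0.1]{AST}.
\item If $p\ne3$, or if $p=3$ and $K\cdot X^\sigma=0$, then $X^\sigma$ is
\[
\begin{cases}
\text{empty}&\text{if } S\cong U(2)\oplus E_8(2),\\
\text{the union of two tori}&\text{if } S\cong U\oplus E_8(2),\\
\text{of type }(g,k_0,n_0)&\text{otherwise.}
\end{cases}
\]
\item If $p=3$ and $K\cdot X^\sigma\ne0$, then $K\cdot X^\sigma=2$, $k_0\ge1$, and $X^\sigma$ has type
\[(g,\ k_0-1,\ n_0+2).\]
This case occurs, on a complex projective surface, for each of the $18$ lattices with $p=3$ and $k_0\geq1$.
\end{enumerate}
\end{thm}

For $K=0$ these are the formulas of \cite{AST}, where for $p\ge13$ the letter $k$ counts all the fixed curves. The new content of the theorem is the case $K\ne0$.

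The proof in \cite{AST} applies the holomorphic Lefschetz formula and uses that $\det d\sigma$ is the same at all fixed points. For $K\neq0$ this is false, and so is the table of local actions in \cite{AST}: see Example \ref{twist}. We show instead that for $p\ge5$ the fixed locus lies in at most two configurations of pseudoholomorphic curves of Kodaira type. This holds on all simply connected minimal symplectic $4$-manifolds with $b^+>1$, $K^2=0$ and $K\ne0$ (Theorem \ref{two}). The use of such configurations is taken from \cite{CK1}, and that of the resolved quotient from \cite{Ch}. The additional idea is to produce the curves by wall crossing, in an isotropic class twisted by a character of the group.

One would like to remove the symplectic form altogether. We do so for $p=2$. For $p=3$ we prove that every smooth action has at most as many fixed surfaces as the holomorphic one with the same lattice. We do not know whether part b) holds for all smooth actions of order $p\ge5$.

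Section 1 collects the topological facts. In Section 2 we construct the invariant curves. Sections 3, 4 and 5 prove Theorem \ref{main} for $p=2$, $p=3$ and $p\ge5$ respectively.

\section{Lattices and fixed points}

In this section $X$ is any homotopy $K3$ surface and $\sigma$ is a diffeomorphism of prime order $p$ with hyperbolic $S$. Since $H^2(X,\Z)$ is even and unimodular, $S$ is even and $p$-elementary. Its orthogonal complement has rank $m\geq 1$ over $\Z[\zeta_p]$, so that $p\le19$.

The fixed locus consists of $n$ points and of surfaces $C_i$, which are orientable (for $p=2$ see \cite{Ed1}). Let $g_i$ be the genus of $C_i$ and put $\alpha=\sum(1-g_i)$. The topological Lefschetz formula gives
\begin{equation}\label{lef}
\chi(X^\sigma)=n+2\alpha=24-mp.
\end{equation}
As a $\sigma$-module, $H^2(X,\Z)$ has $r-a$ trivial, $m-a$ cyclotomic and $a$ regular summands. Hence the results of Edmonds \cite[\S2]{Ed2} take the following form.

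\begin{pro}\label{smith}
Assume $X^\sigma\neq\emptyset$. Then $\sum g_i=g$ and $b_0(X^\sigma)+b_2(X^\sigma)=2+r-a$. Any set of fixed surfaces whose union is not the whole of $X^\sigma$ is linearly independent in $H_2(X,\F_p)$.
\end{pro}

This gives Theorem \ref{main} a) when $X^\sigma\ne\emptyset$. It also shows that there are $\alpha+g$ fixed surfaces. By (\ref{lef}), the fixed locus then has type $(g,k_0,n_0)$ as soon as
\begin{equation}\label{goal}
\alpha=\nu_p-m\quad\text{and at most one }g_i\text{ is positive.}
\end{equation}

\begin{lemma}\label{iso}
If $p\ge5$, then $S$ contains a non-zero isotropic vector, unless $(p,r,a)=(5,2,1)$.
\end{lemma}
\begin{proof}
For $r\ge5$ this is Meyer's theorem. If $r=4$, then $p=7$ or $19$. The determinant $-p^a$ is not a square in $\Q_p$, and $S$ is even and unimodular at the other primes, so $S$ is isotropic at every place. The only other case is $r=2$ with $p=5$ or $11$. Here $S$ is isotropic unless $a=1$, and an even binary lattice of determinant $-p$ exists only if $p\equiv1\pmod4$.
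\end{proof}

Let $G=\langle\sigma\rangle$. The \emph{weight} of a class in $H^2_G(X,\Z)$ at a fixed point is its restriction to $H^2_G(\mathrm{pt},\Z)=\Z/p$. For an equivariant line bundle it is the character of the fibre. An invariant surface has an equivariant Thom class, whose weight is the normal character at the fixed points on the surface and zero at the others.

\begin{lemma}\label{weights}
Let $G$ act on a connected and simply connected manifold. If two equivariant classes of degree $2$ have the same ordinary class, then the difference of their weights is the same at all fixed points.
\end{lemma}
\begin{proof}
By the Borel spectral sequence their difference comes from $H^2_G(\mathrm{pt},\Z)$.
\end{proof}

Now let $p\le3$. We define the integers
\[e_i=g_i-1-C_i^2/2,\qquad e=\textstyle\sum e_i.\]
For a symplectomorphism, adjunction gives $2e=K\cdot X^\sigma$. For $p=3$ let $n_1$ be the number of isolated fixed points where $d\sigma$ is scalar, and $n_2$ the number of those where $\det d\sigma=1$.

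The Lefschetz formula gives $\chi(X^\sigma)+\sign(\sigma)=2+2\tr(\sigma|H^+)$, which is $0$ for $p=2$ and $2$ for $p=3$. By the $G$-signature theorem \cite{AtS}, $\sign(\sigma)$ equals $\sum C_i^2$ for $p=2$ and $(n_2-n_1+4\sum C_i^2)/3$ for $p=3$. Thus
\begin{equation}\label{sig}
n=2e\quad(p=2),\qquad\qquad n_1+2n_2=\alpha+4e+3\quad(p=3).
\end{equation}
By (\ref{lef}) and (\ref{sig}), the fixed locus can be empty only if $p=2$.

\begin{lemma}\label{adj}
Let $p\le3$. Then $e_i\ge0$ for all $i$. If $e=0$ and two of the $g_i$ are positive, then $p=2$ and $X^\sigma$ is the union of two tori whose sum is zero in $H_2(X,\F_2)$.
\end{lemma}
\begin{proof}
The Seiberg--Witten invariant of the spin structure of $X$ is odd \cite{MS}. Hence the adjunction inequality \cite{KM,FS1} gives $e_i\geq0$ if $C_i^2\ge0$, unless $C_i$ is a null-homologous sphere. Such a sphere would be the whole fixed locus by Proposition \ref{smith}, contradicting (\ref{sig}). If $C_i^2<0$, then $C_i^2\le-2$ and again $e_i\ge0$.

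Let $e=0$. Two fixed surfaces of positive genus have non-zero orthogonal classes in $S$, of non-negative square. As $S$ is hyperbolic, these classes are isotropic and proportional. So the surfaces are tori and they are dependent modulo $p$. By Proposition \ref{smith} they form the whole fixed locus and neither is zero modulo $p$. Equation (\ref{sig}) excludes $p=3$.
\end{proof}

\section{Invariant curves}

Let $J$ be an almost complex structure tamed by the form of a closed symplectic $4$-manifold $W$. A \emph{curve} is a finite sum, with positive multiplicities, of irreducible closed $J$-holomorphic curves. A class is \emph{effective} if it is zero or the class of a curve, and \emph{nef} if it is non-negative on all curves. We use positivity of intersections and the adjunction formula freely. Put $d(A)=(A^2-K_W\cdot A)/2$.

The next result follows from Taubes' theorem \cite{Tau}, its version for $b^+=1$ \cite{LL} and the wall crossing formula \cite{KM}. See \cite[\S2]{Zh} for arbitrary tamed $J$.

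\begin{thm}\label{taubes}
Assume that $W$ is simply connected.
\begin{enumerate}[a)]
\item If $b^+(W)>1$, then $K_W$ is effective.
\item If $b^+(W)=1$, $d(A)\geq0$ and $K_W-A$ is not effective, then $A$ is effective, with a representative through any $d(A)$ given points.
\end{enumerate}
\end{thm}

In the rest of this section $(X,\omega)$ is any closed, simply connected, minimal symplectic $4$-manifold with $b^+>1$ and $K^2=0$. Moreover $\sigma$ is a symplectomorphism of odd prime order $p$, with hyperbolic $S$ and $X^\sigma\ne\emptyset$. We assume that $S$ contains a non-zero isotropic vector. This is automatic if $K\ne0$.

We first resolve the quotient (compare \cite{Ch}). By the equivariant neighbourhood theorem there is an invariant compatible $J$ which is K\"ahler near $X^\sigma$, where the action is the linear one on a ball or on a holomorphic line bundle. Thus $X/G$ is a complex analytic space near the image of $X^\sigma$. Let $Y$ be its minimal resolution, and let $q$ be the natural map to $Y$, defined outside the isolated fixed points. Then $Y$ is simply connected, $b^+(Y)=1$, and $Y$ inherits $J$. It contains the smooth image $B$ of the union $C$ of the fixed curves, and one Hirzebruch--Jung chain for each isolated fixed point. Let $D$ be the union of $B$ and of the chains.

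Near $D$ the form $\omega$ descends to a positive $(1,1)$-current with continuous local potentials. Add a small multiple of the curvature of a relatively ample divisor supported on the chains, for a suitable metric which is flat away from them. The sum dominates a Hermitian form, and we regularize its potentials near $D$ by Richberg's theorem \cite{Ri}. This gives a symplectic form $\omega_Y$ which tames $J$ and equals $\omega$ outside a small closed neighbourhood $V$ of $D$. Its class differs from that of $\omega$ by a combination of curves in the chains.

Finally we perturb $J$ on $Y\setminus V$, and hence equivariantly on $X$, so that $d(\Gamma)\ge0$ for every irreducible curve $\Gamma\not\subset V$. An irreducible curve in $V$ but not in $D$ is homologous to a positive multiple of a component of $B$ and meets it non-negatively. By adjunction we obtain:
\begin{equation}\label{generic}
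\text{an irreducible curve $\Gamma\not\subset D$ of $Y$ with $\Gamma^2<0$ is a $(-1)$-sphere.}
\end{equation}

\begin{lemma}\label{nef}
There is a nef class $\eps\in S$ with $\eps^2=0$ and $\omega\cdot\eps>0$, such that $K=\eps$ or $K=0$.
\end{lemma}
\begin{proof}
The class $K$ is effective. An irreducible curve $\Gamma$ with $K\cdot\Gamma<0$ would therefore have negative square, and it would be a $(-1)$-sphere. So $K$ is nef, and if $K\ne0$ we take $\eps=K$.

If $K=0$, start with any isotropic $\eps\in S$ such that $\omega\cdot\eps>0$. Suppose that $\eps\cdot\Gamma<0$ for an irreducible curve $\Gamma$, and let $\Gamma^*\in S$ be the sum of its distinct translates. Since $S$ is hyperbolic, $(\Gamma^*)^2<0$. As $\Gamma^2\geq-2$, it follows that $\Gamma\cdot\Gamma^*\in\{-1,-2\}$. Hence the reflection
\[x\mapsto x-\frac{2\,x\cdot\Gamma}{\Gamma\cdot\Gamma^*}\,\Gamma^*\]
preserves $S$. It keeps $\omega\cdot\eps$ positive and lowers it by at least the area of $\Gamma$. The areas of curves have a positive lower bound, so $\eps$ becomes nef after finitely many reflections.
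\end{proof}

Let $f\in H^2(Y,\Z)$ be the primitive class orthogonal to the chains such that $q^*f$ is a positive multiple of $\eps$. It is nef and isotropic, and $\omega_Y\cdot f>0$. Since $K\cdot\eps=0$, the ramification formula gives
\begin{equation}\label{ram}
K_Y\cdot f=-\frac{p-1}{p}\,B\cdot f .
\end{equation}

\begin{lemma}\label{ruling}
If $\eps\cdot C>0$, then $p=3$, $K_Y\cdot f=-2$, $B\cdot f=3$, and every point of $Y$ lies on a curve of class $f$.
\end{lemma}
\begin{proof}
The number $K_Y\cdot f$ is even, and it is negative by (\ref{ram}). So $d(f)\ge1$, and $K_Y-f$ is not effective since it is negative on $f$. By Theorem \ref{taubes} there is a curve of class $f$ through any point, and all its components are orthogonal to $f$.

Choose the point outside the countably many irreducible curves of negative square. A component through it has non-negative square, so its class is a multiple of $f$. Since $f$ is primitive, this component is the whole curve. Adjunction now gives $K_Y\cdot f=-2$, and (\ref{ram}) shows that $p-1$ divides $2p$.
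\end{proof}

An invariant curve $Z\subset X$ has an equivariant class, coming from the group $H^2_G(X,X\setminus Z)=H^2(X,X\setminus Z)^G$. Near a fixed point $Z$ is a holomorphic divisor, and its weight there is that of $\mathcal O(Z)$. In particular the weight is zero at the fixed points outside $Z$.

\begin{lemma}\label{curve}
If $\eps\cdot C=0$, then there is an invariant curve $Z\subset X$, with class proportional to $\eps$, whose weight is non-zero at every fixed point.
\end{lemma}
\begin{proof}
Consider the index of the Dolbeault operator $\bar\partial+\bar\partial^*$ of $(X,J)$ as a virtual representation of $G$. The underlying real symbol is that of the self-duality complex. Hence the index has dimension $(1+b^+(X))/2\geq2$, while the trivial character has multiplicity $(1+b^+(Y))/2=1$. So some non-trivial character $\psi$ has multiplicity $\mu\geq1$.

The $\psi$-eigenfunctions on $X$ are the sections of a flat line bundle on $Y\setminus D$. Extend it to a line bundle $A$ on $Y$ by taking, near $D$, the sheaf generated by the holomorphic eigenfunctions. This sheaf is invertible, its direct image on $X/G$ is the sheaf of holomorphic eigenfunctions, and its higher direct images vanish \cite{Es}. We claim that
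\[1+d(A)=\mu .\]
The two sides are the indices of twisted Dolbeault operators on $Y$ and on the orbifold $X/G$, which agree outside $V$. By the index theorem for orbifolds \cite{Ka}, their difference is a sum of terms, one for each component of $X^\sigma$, depending only on $\psi$ and on the linear model of the action along that component. Each model occurs in a projective surface, namely $\PP^2$ or the projective closure of the normal bundle. In the quotient of this surface, replace the orbifold by its resolution along the given component only. The cohomology of the sheaf does not change, so the term is zero. This proves the claim.

The class $f$ is orthogonal to the components of $D$, hence to $A$, and also to $K_Y$ by (\ref{ram}). Thus $d(A+Nf)=d(A)\ge0$ for all $N$. For large $N$ the class $K_Y-A-Nf$ has negative area. By Theorem \ref{taubes} there is a curve $Z_Y$ of class $A+Nf$.

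Outside the isolated fixed points we have
\[q^*A=(\mathcal O\otimes\psi^{-1})\bigl(-\textstyle\sum j_iC_i\bigr),\qquad 0\le j_i<p,\]
where $j_i$ is the least order of an eigenfunction along $C_i$. Let $Z$ be the closure of $q^*Z_Y+\sum j_iC_i$. Removing points does not change $H^2_G$, so $Z$ has the equivariant class of $(q^*f)^{\otimes N}\otimes\psi^{-1}$. The line bundle of class $f$ is trivial near the chains and descends to $X/G$, hence $q^*f$ has weight zero everywhere. Thus $Z$ has weight $\psi^{-1}$ at every fixed point.
\end{proof}

Let $Z$ be any curve in $X$ with class proportional to $\eps$. Since $\eps$ is nef, each component $\Gamma$ satisfies $Z\cdot\Gamma=K\cdot\Gamma=0$. Kodaira's classification of singular fibres \cite[V.7]{BPV} uses only these equalities, adjunction and positivity of intersections. Hence each connected component of $Z$ is a multiple of a curve $\Phi$ of type
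\[I_b,\quad II,\quad III,\quad IV,\quad I_b^*,\quad IV^*,\quad III^*\quad\text{or}\quad II^*\qquad(b\geq0),\]
with the usual multiplicities. We call $\Phi$ a \emph{Kodaira configuration}. Both $\Phi$ and $K$ have degree zero on each component of $\Phi$.

\begin{thm}\label{two}
If $p\geq5$, then $X^\sigma$ is contained in the union of at most two disjoint invariant Kodaira configurations. Each of them has a constant non-zero weight at the fixed points lying on it, and $\sigma$ preserves all their components and singular points.
\end{thm}
\begin{proof}
By Lemma \ref{ruling} we can apply Lemma \ref{curve}. The curve $Z$ contains $X^\sigma$. Let $\Phi_1,\dots,\Phi_s$ be the Kodaira configurations in $Z$ which contain a fixed point. They are invariant.

If $\Phi_j$ is a smooth torus, then it is pointwise fixed, because a torus has no automorphism of order $p\geq5$ with a fixed point. Otherwise its components are rational. The only symmetries of prime order $p\ge5$ of an affine Dynkin diagram are rotations of a cycle, and these leave no fixed point. So $\sigma$ preserves the components and the singular points.

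Lemma \ref{weights}, applied to the normalization of each rational component, shows that $\Phi_j$ has the same weight $v_j$ at all fixed points on it. We have $v_j\ne0$, since $Z$ is a multiple of $\Phi_j$ near these points.

The classes of the $\Phi_j$ lie in $S$, are isotropic and are orthogonal to $\eps$. So they are proportional. If $s\ge3$, choose coprime integers $x,y$ such that $x\Phi_1-y\Phi_2$ is homologous to zero. Its weights on $\Phi_1,\Phi_2,\Phi_3$ are $xv_1$, $-yv_2$ and $0$. They are equal by Lemma \ref{weights}, so $p$ divides both $x$ and $y$, a contradiction.
\end{proof}

The next lemma locates the fixed curves in a configuration. It also holds for $p=3$.

\begin{lemma}\label{chain}
Let $\Phi$ be an invariant Kodaira configuration, not of type $I_0$, whose components and singular points are preserved by $\sigma$. Then $\det d\sigma=\zeta_p^w$ is constant on $\Phi^\sigma$, and $\chi(\Phi^\sigma)=\chi(\Phi)$. Moreover:
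\begin{enumerate}[a)]
\item in types $II$, $III$, $IV$ no component is fixed;
\item in type $I_b$ the weight of $\Phi$ is $w$, and if $w\ne0$, then $p$ divides $b$ and $b/p$ components are fixed;
\item in the starred types $w\neq 0$, and a component is fixed if and only if its distance from a branch vertex of the diagram is divisible by $p$. In type $I_b^*$, $p$ divides $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement is Lemma \ref{weights} for the canonical bundle on the normalized components. The second holds because $\Phi\setminus\Phi^\sigma$ is a disjoint union of copies of $\C^*$.

A fixed curve is smooth. At each of its points there are only two invariant directions, and an invariant smooth branch tangent to it is fixed. This gives a).

Consider a chain or a cycle of components meeting transversally. If the tangent weight of the $i$-th one is $a_i$ at its first node, then it is $-a_i$ at the next one, so that $a_{i+1}=a_i+w$. The component is fixed if and only if $a_i=0$. At a node of $I_b$ the local equation is the product of two eigencoordinates, and b) follows. A component with three or more nodes is fixed, and then $w\neq0$. This gives c).
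\end{proof}

\section{Order 2}

Here no symplectic form is needed. The argument is the classical one \cite{Ni}, with Lemma \ref{adj} in place of the adjunction formula, and it may be known to experts.

\begin{thm}\label{o2}
Parts a) and b) of Theorem \ref{main} hold for every smooth involution of a homotopy $K3$ surface with hyperbolic invariant lattice.
\end{thm}
\begin{proof}
Recall from \cite{Ni} that $S$ is determined by $r$, $a$ and an invariant $\delta\in\{0,1\}$, which vanishes if and only if $x\cdot\sigma x$ is even for all $x\in H^2(X,\Z)$. Since $X$ is spin, $X^\sigma$ has pure dimension \cite{AB}, so (\ref{sig}) gives $n=e=0$. We then have Arnold's congruence $x\cdot\sigma x\equiv x\cdot[X^\sigma]\pmod2$, and $\alpha=12-m$ by (\ref{lef}).

If $X^\sigma=\emptyset$, then $r=10$ and $\delta=0$. The spectral sequence of Tate cohomology converges to zero. For reasons of parity no differential enters or leaves the term $\hat H^0(G,H^2(X,\Z))=\F_2^{\,r-a}$. So $a=10$ and $S\cong U(2)\oplus E_8(2)$.

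If two fixed surfaces have positive genus, Lemma \ref{adj} and Proposition \ref{smith} show that $X^\sigma$ is the union of two tori and that $(r,a,\delta)=(10,8,0)$. Thus $S\cong U\oplus E_8(2)$.

In all other cases (\ref{goal}) holds, and it remains to exclude these two lattices. Suppose that $S$ is one of them. The quotient $Y$ is a simply connected smooth manifold of signature $-8$. The pull-back $\Lambda\subset S$ of its cohomology is isometric to $H^2(Y,\Z)(2)$ and contains $(1+\sigma)H^2(X,\Z)=2S^*$. By Rokhlin's theorem $Y$ has an odd form, so $\Lambda$ contains a vector of square $2$ modulo $4$. This excludes $U(2)\oplus E_8(2)$.

For $S=U\oplus E_8(2)$, the vectors of square $2$ modulo $4$ form a single coset of $2S^*$, hence they all lie in $\Lambda$. The fixed locus is the union of a surface of genus $2$ and a $(-2)$-sphere $R$, and so $R\in\Lambda$. But a pull-back has weight zero everywhere, whereas $R$ has different weights on the two components. This contradicts Lemma \ref{weights}.
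\end{proof}

\section{Order 3}

We begin with the examples which do not fit the holomorphic classification on $K3$ surfaces.

\begin{ex}\label{new}
Choose non-negative integers $g,i,j,l$ with
\[g+i+2j+2l=5 .\]
Take a connected triple cover of the $t$-line which is totally ramified over $0$, simply ramified over $2g+2$ other finite points, and unramified elsewhere. It has genus $g$, and it is birational to a curve $P(x,t)=0$ with $P$ cubic in $x$. For $h\in\C(t)^*$ let $X$ be the relatively minimal genus one fibration over the $t$-line defined by
\[z^3=h(t)P(x,t),\qquad \sigma(x,z,t)=(x,\zeta_3z,t).\]
Let $u$ be a local parameter at a point of the base. After a projective change of $x$ over $\C((u))$, the equation takes one of the following forms, according to the ramification:
\[
\begin{array}{l|ccc}
 &c=0&c=1&c=2\\ \hline
z^3=u^c(x^2-1)&I_0&IV^*&IV\\
z^3=u^c(x^2-u)&II&II^*&I_0^*\\
z^3=u^c(x^3-u)& &{}_3I_0&
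\end{array}
\]
The first two rows have Weierstrass equations $y^2=z^3+u^{4c}$ and $y^2=z^3+u^{4c+1}$. In the third row we only need $c=1$. The substitution $u=s^3$, $x=sx'$, $z=s^2z'$ gives the constant cubic $z'^3=x'^3-1$, on which the Galois group acts freely. So the fibre is a smooth torus of multiplicity $3$.

By the choice of $h$ we can prescribe $c$ modulo $3$ at all finite points. We take a triple fibre at $0$, fibres $II^*$ at $l$ of the simple branch points and $II$ at the others, $i$ fibres $IV$, $j$ fibres $IV^*$, and no other singular fibre over the affine line. Their Euler numbers add up to
\[2(2g+2)+8l+4i+8j=24.\]
Since $12$ divides $\chi(X)$, the fibre at infinity is smooth. So $X$ is an elliptic surface over $\PP^1$ with $\chi=24$ and a single multiple fibre, of odd multiplicity. It is therefore a homotopy $K3$ surface, by \cite{Ko} and Freedman's theorem.

The automorphism $\sigma$ preserves a K\"ahler form. Its quotient is rational, so $S$ is hyperbolic. The fixed curves are the trisection $P=0$, one rational curve in each fibre $IV^*$ and two in each fibre $II^*$ (Lemma \ref{chain}). The class $K$ is $2/3$ of a fibre, hence $K\cdot X^\sigma=2$.
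\end{ex}

\begin{pro}\label{smooth3}
Let $\sigma$ be any diffeomorphism of order $3$ of a homotopy $K3$ surface, with hyperbolic $S$. Then
\begin{equation}\label{alpha3}
\alpha=7-m-\frac{4e-n_2}{3},\qquad 0\le n_2\le e .
\end{equation}
In particular there are at most $k_0+1-e$ fixed surfaces. If $e=0$, then $X^\sigma$ has type $(g,k_0,n_0)$.
\end{pro}
\begin{proof}
The equality follows from (\ref{lef}) and (\ref{sig}). Lift $\sigma$ to an automorphism of order $3$ of the spin structure. The index of the Dirac operator has dimension $2$. By the $G$-spin theorem \cite{AB,AtS} and (\ref{sig}), the trace of $\sigma$ on it is
\[\frac{n_2-n_1}{3}-\frac16\sum C_i^2=n_2-e-1 .\]
So the invariant part of the index has dimension $2(n_2-e)/3$. Furuta's inequality for the spin orbifold $X/G$ \cite{FF} says that this dimension, if positive, is at most $b^+(X/G)-1=0$. Hence $n_2\le e$. If $e=0$, then (\ref{goal}) holds by Lemma \ref{adj}.
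\end{proof}

\begin{thm}\label{o3}
Theorem \ref{main} holds for $p=3$.
\end{thm}
\begin{proof}
By Proposition \ref{smooth3} only part c) remains. Assume $2e=K\cdot C>0$. Then $\eps=K$ and Lemma \ref{ruling} applies. The chains in $Y$ are $n_1$ spheres of square $-3$, whose sum we call $T$, and $n_2$ chains of type $A_2$. The class $K_Y+\frac23B+\frac13T$ is orthogonal to the chains and pulls back to $K$, so it is proportional to $f$.

We call the curves of class $f$ \emph{fibres}. Each connected component of a fibre is isotropic and orthogonal to $f$. As $f$ is primitive, the fibres are connected. Every irreducible curve orthogonal to $f$ is a component of any fibre which it meets. By Zariski's lemma \cite[III.8]{BPV}, distinct fibres are disjoint, the components of a reducible fibre have negative square, and the only relations between components are the equalities between whole fibres.

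If $x\cdot f=0$, then $d(x+Nf)=d(x)+N$, and $K_Y-x-Nf$ is negative on $f$. By Theorem \ref{taubes}, $x+Nf$ is effective for large $N$. Thus $f^\perp$ is spanned by components of fibres, and
\begin{equation}\label{rank}
r=2+\sum(\ell-1),
\end{equation}
where the sum runs over the reducible fibres and $\ell$ is the number of components outside the chains.

\smallskip
\emph{The reducible fibres.} By (\ref{generic}) their components are curves of $D$ and $(-1)$-spheres. A fixed curve lying over one of them has negative square and is orthogonal to $K$, so it is a $(-2)$-sphere.

A $(-1)$-sphere $L$ in a fibre satisfies $2B\cdot L+T\cdot L=3$. Its preimage $\tilde L\subset X$ has class in $S$ and is orthogonal to $\eps$. So $\tilde L^2\leq0$, with equality only if $\tilde L$ is proportional to $\eps$. Projecting $L$ orthogonally to the chains we get
\[\tilde L^2\ \geq\ -3+T\cdot L+2\beta,\]
where $\beta$ is the intersection number of $L$ with the $A_2$ chains. If $B\cdot L=0$, then $\tilde L$ is proportional to $\eps$ and disjoint from $C$, which is impossible. Hence $B\cdot L=T\cdot L=1$ and $\beta\le1$. In particular $\tilde L$ is irreducible and $\tilde L\cdot C=1$.

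If $\beta=1$, then $\tilde L^2=0$ and $\tilde L$ is a triple cover of $L$ branched at three points. So it is a smooth torus, and the preimage of the fibre is $3\tilde L$. It contains one point of $C$ and one isolated fixed point of each kind. We call this a \emph{triple fibre}. Since fibres are connected, every $A_2$ chain meets some $L$. So there are exactly $n_2$ triple fibres.

The preimage of any other reducible fibre is a multiple of a Kodaira configuration $\Phi$ of invariant $(-2)$-spheres, and $\Phi\cdot C$ divides $3$. A component which is not fixed contains one point of $C$ and one isolated fixed point. We apply Lemma \ref{chain}. Type $III$ would give $\Phi\cdot C=2$, so it does not occur. In a cycle or a starred configuration, a fixed curve not contained in $\Phi$ cannot pass through a node. It can only meet the last component of an arm, and the rule $a_{i+1}=a_i+w$ shows that the length of this arm is $2$ modulo $3$. So $\Phi$ has type $IV$, $IV^*$ or $II^*$. The same rule gives the contributions of the fibres:
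\[
\begin{array}{c|cccc}
&\text{triple}&IV&IV^*&II^*\\ \hline
\ell&1&3&7&9\\
n_1&1&1&3&4\\
n_2&1&0&0&0
\end{array}
\]

\smallskip
\emph{The fixed locus.} The table and (\ref{rank}) give $r-2=2(n_1-n_2)$. Eliminating $\alpha$ from (\ref{lef}) and (\ref{sig}) we find
\[8e=3n_1+5n_2-\tfrac32(r-2)=8n_2 .\]
Two triple fibres would give disjoint homologous tori $\tilde L,\tilde L'$. The weight of $\tilde L-\tilde L'$ would be zero at $\tilde L\cap C$ and non-zero at the isolated fixed points of $\tilde L$, against Lemma \ref{weights}. Therefore $e=n_2=1$, and $\alpha=6-m$ by (\ref{alpha3}).

As $\tilde L\cdot C=1$, exactly one fixed curve has positive degree on $\eps$. The other fixed curves lie over fibres. They do not meet the first one, so these fibres are reducible and the curves are spheres. By Proposition \ref{smith} and (\ref{lef}), $X^\sigma$ has type $(g,k_0-1,n_0+2)$, and $k_0\geq1$.

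\smallskip
\emph{Existence.} For $p=3$ the lattice $S$ is determined by $(m,a)$. Of the $24$ pairs in \cite[\S4]{AST}, $18$ have $k_0\geq1$. Given one of them, write $k_0-1=j+2l$ with $j\in\{0,1\}$ and put $i=a-j$. If $a=0$, then $m\in\{2,6,10\}$ and $k_0$ is odd, so $i\ge0$ in all cases. Moreover $g+i+2j+2l=g+a+k_0-1=5$.

The surface of Example \ref{new} has $K\cdot X^\sigma=2$, and its fixed curves are one curve of genus $g$ and $k_0-1$ spheres. By what we have just proved, its invariant lattice has the given $g$ and $k_0$, hence the given $m$ and $a$.
\end{proof}

For instance, let $S=U$. On a $K3$ surface the fixed locus is a curve of genus $5$ and a rational curve. In Example \ref{new} it is a curve of genus $5$ and two points.

\section{Order 5, 7, 11, 13, 17, 19}

The following example shows that the local actions need not be those of any automorphism of a $K3$ surface.

\begin{ex}\label{twist}
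Let $p=5$, $7$ or $11$. Take a rational elliptic surface with a section whose fibre at $t=\infty$ has type $IV^*$, $III^*$ or $II^*$ respectively, and whose other singular fibres have type $I_1$, one of them at $t=0$. Perform at $t=0$ a logarithmic transformation of odd multiplicity $\mu$ prime to $p$. Let $X$ be the relatively minimal model of the base change $t=s^p$, with $\sigma(s)=\zeta_ps$.

The fibre at $\infty$ has type $IV$, $III$ or $II$, the fibre at $0$ is $\mu\Phi$ with $\Phi$ of type $I_p$, and $\chi(X)=24$. So $X$ is a projective homotopy $K3$ surface. The quotient has $p_g=0$, hence $S$ is hyperbolic and $\sigma$ multiplies the holomorphic $2$-form by some $\zeta_p^u\neq1$.

The divisor of this form is $(\mu-1)\Phi$. Therefore $\det d\sigma=\zeta_p^u$ at the fixed points over $\infty$, while $\det d\sigma=\zeta_p^w$ with $\mu w\equiv u\pmod p$ at those over $0$. The ratio $u/w$ can be any non-zero residue. On a $K3$ surface the determinant is constant.
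\end{ex}

\begin{thm}\label{o5}
Theorem \ref{main} holds for $p\geq5$.
\end{thm}
\begin{proof}
If $(p,r,a)=(5,2,1)$, Proposition \ref{smith} alone shows that $X^\sigma$ is the union of a surface of genus $2$ and a point, as required. In all other cases Lemma \ref{iso} allows us to apply Theorem \ref{two}, and we prove (\ref{goal}).

A fixed curve of positive genus is a configuration of type $I_0$. Two of them would form the whole fixed locus, which contradicts (\ref{lef}) since $p$ does not divide $24$.

For each of the configurations $\Phi$ put $\varphi(\Phi)=\chi(\Phi^\sigma)-p\,\alpha(\Phi)$, where $\alpha(\Phi)$ is its contribution to $\alpha$. By Theorem \ref{two} and Lemma \ref{chain} this number depends only on the type of $\Phi$, and not on the local weights:
\[
\begin{array}{c|cccccccc}
\Phi&I_b&II&III&IV&I_b^*&IV^*&III^*&II^*\\ \hline
\chi(\Phi^\sigma)&b&2&3&4&b+6&8&9&10\\
\alpha(\Phi)&b/p&0&0&0&b/p+1&1&1&1\\
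\varphi(\Phi)&0&2&3&4&6-p&8-p&9-p&10-p
\end{array}
\]
The only exception is $II^*$ for $p=5$. There the end of the long arm is also fixed, so $\alpha(\Phi)=2$ and $\varphi(\Phi)=0$.

By (\ref{lef}), the integer
\[\varphi=24-p(m+\alpha)\]
is a sum of two entries of the last row, where a missing configuration counts as $0$. For each prime there is only one such sum which is congruent to $24$ modulo $p$:
\[
\begin{array}{c|l|r|c}
p&\text{values of }\varphi(\Phi)&\varphi&(24-\varphi)/p\\ \hline
5&0,1,2,3,4&4&4\\
7&-1,0,1,2,3,4&3&3\\
11&-5,-3,-2,-1,0,2,3,4&2&2\\
13&-7,-5,-4,-3,0,2,3,4&-2&2\\
17&-11,-9,-8,-7,0,2,3,4&7&1\\
19&-13,-11,-10,-9,0,2,3,4&5&1
\end{array}
\]
Indeed, the only other integers in the right residue class between the least and the greatest sum are $-9$, $-10$ and $-14$, for $p=11$, $17$ and $19$ respectively. None of them is a sum of two of the listed values. The last column is $\nu_p$, hence $\alpha=\nu_p-m$.
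\end{proof}

Theorems \ref{o2}, \ref{o3} and \ref{o5} together prove Theorem \ref{main}.

\end{document}
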